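\documentclass[12pt,oneside]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem*{problem}{Problem}
\newtheorem{example}[subsection]{Example}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\down}[1]{\lfloor #1\rfloor}

\title{Density of complements on log surfaces with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A klt log Calabi--Yau surface with arbitrary real coefficients is
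$n$-complementary for at least $1/66$ of all $n$, and this constant is sharp.
This follows from a sharp lower bound for the number of eigenvalues of an
automorphism on the holomorphic $2$-forms of an arbitrary surface.
\end{abstract}
\maketitle

\section*{\bf Introduction}

The method of complements, introduced by V.~V.~Shokurov \cite{Sh1}, reduces
questions on three-dimensional singularities to finding good members of
pluri-anticanonical systems on log surfaces. Its characteristic constant is 66.
This is the largest order of an automorphism of a K3 surface \cite{Keum} and
the largest index of a klt log Calabi--Yau surface with standard coefficients
\cite{Ish}. S.~A.~Kudryavtsev \cite{Kud} classified the exceptional log del
Pezzo surfaces with $\delta=1$ and conjectured that every log del Pezzo surface
with standard coefficients has an $n$-complement with $n\le66$. Recently
K.~Loginov proved this conjecture \cite{Log}.

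For arbitrary real coefficients the least index of a complement is still
bounded \cite{Sh2}, \cite{CHX}, but it can exceed 66 (example \ref{ex2}), and
$K_X+B$ can have arbitrarily large or infinite order. The boundedness theorems
produce complement indices, but do not say how frequent they are. If
$K_X+B\sim_\RR0$ and the coefficients are standard, the complement indices are
exactly the multiples of the index of $K_X+B$. So the bound 66 for the index
says that their density is at least $1/66$. In this form the question makes
sense for every boundary.

\begin{problem}
How small can the density of the set of complement indices of a klt log
Calabi--Yau surface be?
\end{problem}

We show that the answer does not change when all real coefficients are allowed.

\begin{theorem*}
Let $(X,B)$ be a projective klt surface pair with $K_X+B\sim_\RR0$. The set of
$n$ for which $K_X+B$ has a klt $n$-complement has lower density at least
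$1/66$. The constant is sharp.
\end{theorem*}

The same constant holds for three-dimensional log canonical singularities
with a unique log canonical place (corollary \ref{local}). Both statements
come from the main result of the paper, theorem \ref{main}, which concerns
surfaces of any Kodaira dimension and any geometric genus:

\medskip
{\it If an automorphism of finite order of a smooth projective surface has a
primitive $N$-th root of unity $\zeta$ as an eigenvalue on holomorphic
$2$-forms, then at least $N/66$ different powers of $\zeta$ are eigenvalues.}
\medskip

For $p_g=1$ this is \cite[lemma 3.1]{Log}. We take from \cite{Log} the idea of
studying complements through the $2$-forms of a cyclic cover which need not be
a K3 surface. There Noether's formula bounds Euler's function $\varphi(N)$.
For arbitrary coefficients $p_g$ is unbounded, and this argument is not enough
for two reasons: $N/\varphi(N)$ is unbounded, and eigenvalues must be counted
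without multiplicities. Linear bounds for abelian groups acting on surfaces of
general type, which go back to G.~Xiao \cite{Xiao}, do not count different
eigenvalues either. We control the multiplicities by Xiao's observation that a
repeated character gives an invariant pencil. The new step is a sieve for the
orders of vanishing of eigenforms along fixed curves, which handles the
integers $N$ with many prime factors.

We do not determine the least complement index for real coefficients, and we
do not treat projective pairs which have no klt $\RR$-complement or have
dimension greater than two.

Definitions and auxiliary facts are in \S 1. In \S 2 we state the main theorem
and deduce the results on complements. Its proof starts in \S 3. Elliptic
surfaces are treated in \S 4, and surfaces of general type in \S 5 and \S 6.

\section{\bf Preliminary facts}

We work over $\CC$.

\subsection{} {\it Notation.}
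The topological Euler characteristic is denoted by $e(\ \cdot\ )$. The
{\it lower density} of $A\subset\ZZ_{>0}$ is
$\liminf_{x\to\infty}\#(A\cap[1,x])/x$. If a faithful character of a cyclic
group $G$ of order $N$ is chosen, we identify the characters of $G$ with
$\ZZ/N$ so that the chosen one is $1$. The eigenspace of a $G$-module $W$ with
character $k$ is $W_k$.

\begin{definition}
Let $B$ be an $\RR$-boundary on a normal variety $X$. An
{\it $n$-complement} of $K_X+B$ is a log divisor $K_X+B^+$ such that
$(X,B^+)$ is lc, $n(K_X+B^+)\sim0$ and
$nB^+\ge n\down B+\down{(n+1)\{B\}}$.
\end{definition}

\subsection{} {\it Known results.}
Let $V$ be a smooth projective surface. Noether's formula can be written as
\begin{equation}\label{noether}
12p_g+10=K_V^2+b_2+8q.
\end{equation}
If $V$ is minimal of general type, the inequalities of Noether and
Bogomolov--Miyaoka--Yau give
\begin{equation}\label{geog}
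2p_g-4\le K_V^2\le9(p_g+1).
\end{equation}
By the Castelnuovo--de Franchis theorem, two linearly independent holomorphic
$1$-forms on $V$ with zero wedge product are pulled back under a morphism with
connected fibers onto a curve of genus at least 2. For these facts and for
Kodaira's theory of elliptic surfaces see \cite{BHPV}.

If $f\colon V\to C$ is a fibration over a smooth curve, then every quotient
bundle of $f_*\omega_{V/C}$ has nonnegative degree \cite{Fuj}. By Wiman's
theorem \cite{Wim}, a cyclic group acting faithfully on a curve of genus
$g\ge2$ has order at most $4g+2$.

\begin{lemma}\label{curves}
Let a cyclic group $\Gamma$ of order $r$ act faithfully on a smooth projective
curve $C$ of genus $g\ge2$.
\begin{enumerate}
\item At least $r/6$ characters occur in $H^0(C,\omega_C)$.
\item If $\EE\ne0$ is a $\Gamma$-linearized vector bundle of nonnegative
degree, then at least $r/10$ characters occur in $H^0(C,\omega_C\otimes\EE)$.
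\end{enumerate}
\end{lemma}
\begin{proof}
Let $\EE$ have rank $\rho$ and degree $d$, and put $\delta=(2g-2)/r$. Let
$\pi\colon C\to C/\Gamma$ be the quotient, and decompose
$\pi_*(\omega_C\otimes\EE)=\bigoplus\EE_j$ by characters. Each $\EE_j$ has
rank $\rho$, and $\pi^*\EE_j\to\omega_C\otimes\EE$ is generically an
isomorphism. Hence $\deg\EE_j\le d/r+\rho\delta$.

For $\EE=\OO_C$ we get $h^0(\EE_j)\le1+\delta$ and $\sum h^0(\EE_j)=g$. So at
least $gr/(r+2g-2)$ characters occur. This is at least $r/6$ by Wiman's theorem.

In general $\chi(\EE_j)\le d/r+\rho(1+\delta)$ and
$\sum\chi(\EE_j)=d+\rho(g-1)$. So the number of $j$ with $\chi(\EE_j)>0$ is at
least
$$
\frac{d+\rho(g-1)}{d/r+\rho(1+\delta)}\ge\frac{r(g-1)}{r+2g-2}.
$$
For $g\ge3$ this is at least $r/9$. For $g=2$ the number of such $j$ is
positive and $r\le10$.
\end{proof}

\begin{lemma}\label{energy}
The equation $a+b=c+d$ has fewer than $3\varphi(N)^4/N$ solutions in units of
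$\ZZ/N$.
\end{lemma}
\begin{proof}
If $t\in\ZZ/N$ has order $n$, then the Ramanujan sum
$\sum_a\exp(2\pi iat/N)$ over the units $a$ equals
$\mu(n)\varphi(N)/\varphi(n)$, where $\mu$ is the M\"obius function. There are
$\varphi(n)$ such $t$. By orthogonality of characters the number of solutions is
$$
\frac{\varphi(N)^4}N\sum_{n\mid N}\frac{\mu(n)^2}{\varphi(n)^3}
=\frac{\varphi(N)^4}N\prod_{p\mid N}\Big(1+\frac1{(p-1)^3}\Big).
$$
The product is at most $2\exp\big(\sum_{j\ge2}j^{-3}\big)<3$.
\end{proof}

\section{\bf Main theorem and its corollaries}

\begin{theorem}\label{main}
Let $\sigma$ be an automorphism of finite order of a smooth projective surface
$V$. Assume that a primitive $N$-th root of unity $\zeta$ is an eigenvalue of
$\sigma^*$ on $H^0(V,K_V)$. Let $s$ be the number of different powers of
$\zeta$ which are eigenvalues of $\sigma^*$ on this space. Then
$$N\le66s,$$
and the inequality is strict if $s\ge2$. In particular, $N\le66\,p_g(V)$.
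\end{theorem}

The proof occupies \S\S 3--6. The next proposition translates the theorem into
the language of log divisors. Negative coefficients are allowed in it.

\begin{proposition}\label{dens}
Let $Y$ be a smooth projective surface and let $\Delta$ be an $\RR$-divisor
with simple normal crossing support and coefficients less than $1$. Assume that
$K_Y+\Delta\sim_\RR0$. Then the divisors
$$M_n=-nK_Y-\down{(n+1)\Delta},\qquad n\ge1,$$
lie in finitely many linear equivalence classes, and the set of $n$ with
$|M_n|\ne\emptyset$ has density at least $1/66$.
\end{proposition}
\begin{proof}
Write $K_Y+\Delta=\sum_{j=1}^la_j\dv f_j$ with $a=(a_j)\in\RR^l$. For
$t\in\RR^l$ put
$$\Phi(t)=\sum t_j\dv f_j,\qquad D(t)=K_Y-\down{\Phi(t)}.$$
Then $M_n=D((n+1)a)$. The class of $D(t)$ depends only on the image of $t$ in
$(\RR/\ZZ)^l$ and takes finitely many values.

Let $T$ be the closure of $\ZZ a$ in $(\RR/\ZZ)^l$, with Haar probability
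measure $\nu$, and let $Z=\{t\in T\mid |D(t)|\ne\emptyset\}$. The coefficients
of $\Phi(t)$ are integral linear forms in $t$, so they define finitely many
characters of $T$. Remove from $T$ the kernels of those which are not locally
constant. We get an open set $T^\circ$ of full measure on which the class of
$D(t)$ is locally constant. It contains $a$, since a character which is trivial
on $a$ is trivial on $T$. The boundary of $Z$ has measure zero, and by Weyl's
equidistribution theorem the density in question exists and equals $\nu(Z)$.

To bound it from below we may replace $(Y,\Delta)$ by its crepant pull-back to
a blow-up, because sections push forward. So assume that the union of the
supports of $\dv f_j$ has simple normal crossings. We have
$D(a)=-\down\Delta\ge0$, so $a$ is an interior point of $Z$. Choose torsion
points $b_i\in Z$ converging to $a$. A nontrivial character of $T$ is
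nontrivial on $a$, hence on $b_i$ for large $i$. Therefore the uniform measures
on the groups $\ZZ b_i$ converge weakly to $\nu$. It remains to show that, for
a rational vector $b$ with $|D(b)|\ne\emptyset$, we have
$|D(kb)|\ne\emptyset$ for at least $1/66$ of all $k$.

Let $N$ be the least positive integer such that $N\Phi(b)$ is principal, say
$N\Phi(b)=\dv f$. The class of $D(kb)$ depends only on $k$ modulo $N$. By the
minimality of $N$, the equation $y^N=f$ defines a cyclic extension of $\CC(Y)$
of degree $N$. Let $V$ be an equivariant smooth projective model of it. The
rational eigenforms of degree 2 on $V$ are $\eta/y^k$, where $\eta$ is a
rational $2$-form on $Y$. Such a form is holomorphic if and only if it is
square integrable. By the normal crossing condition this means
$\dv\eta\ge\down{k\Phi(b)}$. Thus the eigenspaces of $H^0(V,K_V)$ are the
spaces $H^0(Y,D(kb))$ for $k\in\ZZ/N$. The one with $k=1$ is nonzero and its
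character is faithful. By theorem \ref{main} at least $N/66$ of them are nonzero.
\end{proof}

\begin{corollary}\label{global}
Let $X$ be a normal projective surface and let $B$ be an $\RR$-boundary. Assume
that there is $B'\ge B$ such that $(X,B')$ is klt and $K_X+B'\sim_\RR0$. Then
the set of $n$ for which $K_X+B$ has a klt $n$-complement has lower density at
least $1/66$. In particular, the greatest common divisor of these $n$ is at
most $66$.
\end{corollary}
\begin{proof}
We may assume $B=B'$. Take a log resolution $f\colon Y\to X$ and write
$K_Y+\Delta=f^*(K_X+B)$. For each $n$ with $|M_n|\ne\emptyset$ choose
$D_n\in|M_n|$. By proposition \ref{dens} we can do this using only finitely
many different divisors. Put
$$\Delta_n=\frac1n\big(\down{(n+1)\Delta}+D_n\big).$$
Then $n(K_Y+\Delta_n)\sim0$. The divisors $\Delta_n$ are supported on a fixed
curve and converge to $\Delta$. So $(Y,\Delta_n)$ is sub-klt for large $n$, and
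$K_X+f_*\Delta_n$ is a klt $n$-complement of $K_X+B$.
\end{proof}

\begin{corollary}\label{local}
Let $(X\ni P,B)$ be a three-dimensional lc singularity with real coefficients.
Assume that there is exactly one divisor $E$ with discrepancy $-1$, and that
its center is $P$. Then the set of $n$ for which $K_X+B$ is $n$-complementary
near $P$ has lower density at least $1/66$.
\end{corollary}
\begin{proof}
Shrink $X$ so that it is affine and $K_X+B\sim_\RR0$. On a log resolution
$f\colon Y\to X$ write $K_Y+E+\Delta=f^*(K_X+B)$, and put
$$L_n=K_Y+E-\down{(n+1)(K_Y+E+\Delta)}=-n(K_Y+E)-\down{(n+1)\Delta}.$$
As above, these divisors lie in finitely many linear equivalence classes. We
have $L_n-E\sim_\RR K_Y+\{(n+1)\Delta\}$, and $f$ is birational. So
$H^1(Y,L_n-E)=0$ by the relative Kawamata--Viehweg vanishing theorem, and
$$H^0(Y,L_n)\longrightarrow H^0\big(E,-nK_E-\down{(n+1)\Delta|_E}\big)$$
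is surjective. Apply proposition \ref{dens} to $(E,\Delta|_E)$. For a set of
$n$ of density at least $1/66$ we obtain $D_n\in|L_n|$ not containing $E$, and
we choose these divisors from a finite set. The divisors
$E+\frac1n(\down{(n+1)\Delta}+D_n)$ converge to $E+\Delta$ and contain $E$ with
coefficient 1. On a common log resolution all other coefficients of their
crepant pull-backs are less than 1 for large $n$. Their images on $X$ are the
required complements.
\end{proof}

\begin{corollary}
Let $H$ be an effective Cartier divisor on a smooth threefold germ $X\ni P$,
with log canonical threshold $c$. Assume that $(X\ni P,cH)$ satisfies the
condition of corollary \ref{local}. Then the denominator of $c$ is at most $66$
times the number of jumping numbers of the multiplier ideals $\JJ(tH)$ in $(0,1]$.
\end{corollary}
\begin{proof}
In the previous proof take $K_X=0$ and put $k=n+1$. Then
$L_n=K_{Y/X}+E-\down{kcf^*H}$, and the coefficient of $E$ in $kcf^*H$ is an
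integer. So a section of $L_n$ which does not vanish on $E$ lies in
$\JJ((kc-\varepsilon)H)$ but not in $\JJ(kcH)$. Thus $kc$ is a jumping number
for at least $1/66$ of all $k$. The jumping numbers are periodic with period 1,
since $\JJ((t+1)H)=\JJ(tH)\otimes\OO_X(-H)$.
\end{proof}

In the examples $L_1,\ldots,L_4$ are lines in general position in $\PP^2$ and
$B=\sum(1-\theta_i)L_i$ with $\theta_i>0$, $\sum\theta_i=1$. Let
$\langle x\rangle\in(0,1]$ be congruent to $x$ modulo 1. If an $n$-complement
exists, then $\deg\down{(n+1)B}\le3n$. For $k=n+1$ this is equivalent to
\begin{equation}\label{lines}
\sum\langle k\theta_i\rangle=1.
\end{equation}

\begin{example}\label{ex1}
Let $\theta=\frac1{66}(33,22,6,5)$. This is the $66$-complement of the extremal
pair of \cite{Kud}; see also \cite[proposition 4.2]{Log}. Condition
(\ref{lines}) forces in turn $\langle k/2\rangle=1/2$, $\langle k/3\rangle=1/3$
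and $\langle k/11\rangle=1/11$. So the complement indices are exactly the
multiples of 66. Hence corollary \ref{global} is sharp, and so is theorem
\ref{main}. The cone over this pair in $\CC^3$ shows in the same way that
corollary \ref{local} is sharp.
\end{example}

\begin{example}\label{ex2}
Let $\theta=(\frac12,\frac13,\frac1{25},\frac{19}{150})$. Condition
(\ref{lines}) forces $k\equiv1\pmod6$ and $k\equiv1,2,3$ or $4\pmod{25}$. No
$k$ with $2\le k\le67$ satisfies both. So for arbitrary coefficients the
density in corollary \ref{global} cannot be replaced by the bound 66 on the
least index.
\end{example}

\section{\bf First steps of the proof of the main theorem}

An eigenvalue of $\sigma^*$ is a power of $\zeta$ exactly when its eigenforms
are invariant under $\sigma^N$. Invariant holomorphic $2$-forms are the
holomorphic $2$-forms on a resolution of the quotient. So we can replace $V$ by
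the minimal model of $V/\langle\sigma^N\rangle$. This model is unique because
$p_g>0$, and therefore the group acts on it.

From now on $V$ is minimal, a cyclic group $G$ of order $N\ge2$ acts on $V$,
and $H^0(V,K_V)_1\ne0$. We write $K=K_V$ and
$$
\Lambda=\{k\in\ZZ/N\mid H^0(V,K)_k\ne0\},\quad s=\#\Lambda,\quad
m=\max_k\dim H^0(V,K)_k.
$$
Thus $p_g\le ms$. The action on $H^i(V,\CC)$ is defined over the rationals, so
$\dim H^i(V,\CC)_k$ is the same for all units $k$. There is also an invariant
ample class. Hence
\begin{equation}\label{galois}
b_2\ge\varphi(N)\dim H^0(V,K)_1+1.
\end{equation}

\begin{lemma}[cf. {\cite[lemma 3.1]{Log}}]
If $s=1$, then $N\le66$.
\end{lemma}
\begin{proof}
Since $K^2\ge0$, (\ref{noether}) and (\ref{galois}) give
$\varphi(N)p_g+1\le12p_g+10$. So $\varphi(N)\le21$, which implies $N\le66$.
\end{proof}

In the rest of the paper we assume that
\begin{equation}\label{assume}
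s\ge2\qquad\text{and}\qquad N\ge66s,
\end{equation}
and derive a contradiction. Note that $p_g\ge2$, so $\kappa(V)\ge1$.

If $f\colon V\to C$ is a $G$-equivariant fibration over a smooth curve, with
connected fibers, we denote by $H$ the kernel of the action on $C$, and put
$h=\#H$, $r=N/h$. Dividing a form of character 1 by a local $1$-form from $C$,
we get a holomorphic $1$-form on the general fiber $F$ on which $H$ acts by a
faithful character. In particular, $g(F)\ge1$, and if $g(F)=1$, then
$h\in\{1,2,3,4,6\}$.

\begin{proposition}\label{nofib}
There is no $G$-equivariant fibration $f\colon V\to C$ with $g(C)\ge2$.
\end{proposition}
\begin{proof}
At least $h/6$ characters of $H$ occur in $H^0(F,\omega_F)$. This is lemma
\ref{curves}(1) if $g(F)\ge2$, and follows from $h\le6$ if $g(F)=1$. Let $\psi$
be one of them. The $\psi$-eigensheaf $\EE$ of $f_*\omega_{V/C}$ is a nonzero
direct summand, so $\deg\EE\ge0$. After twisting by the inverse of an extension
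of $\psi$ to $G$, it is $G/H$-linearized. The space $H^0(C,\omega_C\otimes\EE)$
is the $\psi$-eigenspace of $H^0(V,K)$. By lemma \ref{curves}(2), at least
$r/10$ elements of $\Lambda$ restrict to $\psi$. Hence $s\ge N/60$, contrary to
(\ref{assume}).
\end{proof}

\section{\bf Elliptic surface case: $\kappa(V)=1$}

The elliptic fibration $f\colon V\to C$ is unique, so it is $G$-equivariant.
Put $\chi=\chi(\OO_V)$. The line bundle $f_*\omega_{V/C}$ has degree $\chi$. We
have $h\le6$, and $g(C)\le1$ by proposition \ref{nofib}.

{\bf A).} Let $g(C)=1$. If $G/H$ does not act by translations, then $r\le6$ and
$N\le36$. Otherwise $C\to C/G$ is unramified. Since $p_g\ge2$, the degree of
$f_*\omega_V$ is positive. So its direct image on $C/G$ splits into $r$
eigensheaves of positive degree. Then $s=r$ and $N\le6s$. Both conclusions
contradict (\ref{assume}).

{\bf B).} Let $C=\PP^1$. Then $p_g=\chi-1$ and $q=0$. Choose a coordinate $z$
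on which $G/H$ acts by a faithful character. The space $H^0(V,K)$ has a basis
$\omega,z\omega,\ldots,z^{p_g-1}\omega$ of eigenforms, so $s=\min(r,p_g)$. If
$s=r$, then $N\le6s$. Hence $s=p_g$ and $\chi=s+1\ge3$.

The Euler numbers of the fibers are nonnegative and their sum is $12\chi$. At
least three of them are positive. Indeed, a fiber with $c$ components has Euler
number at most $c+1$. So otherwise we would have
$$10\chi=h^{1,1}(V)\ge\rho(V)\ge2+(12\chi-4),$$
that is, $\chi\le1$. Thus some fiber with Euler number $e_0>0$ lies over a point
different from $0$ and $\infty$. Its orbit consists of $r$ fibers, and
$re_0\le12\chi$.

If $h\le2$, this gives $N\le24\chi$. If $h\ge3$, the $j$-invariant of the fibers
is constant. Then there are no fibers of type ${}_aI_b$ with $b\ge1$, so
$e_0\ge2$ and $N\le36\chi$. In both cases $N\le36(s+1)\le54s$, a contradiction.

\section{\bf Case $\kappa(V)=2$: multiplicities and one-forms}

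\begin{proposition}\label{mult}
We have $K^2\ge(m-1)(N-6)/4$.
\end{proposition}
\begin{proof}
Assume $m\ge2$. Let $W\subset H^0(V,K)$ be an eigenspace of dimension $m$, and
let $M$ be the moving part of the corresponding linear system. Both $K$ and $M$
are nef and $K-M$ is effective, so $K^2\ge K\cdot M\ge M^2$. The map
$V\dashrightarrow\PP^{m-1}$ given by $W$ factors through $V/G$. If its image is
a surface, then $m\ge3$ and $M^2\ge(m-2)N$, which is enough.

Let the image be a curve. Resolve the map equivariantly and take the Stein
factorization $f\colon\widetilde V\to C$. Define $h$ and $r$ for $f$ as in \S 3.
Let $F\subset V$ be the image of a general fiber, and let $\gamma\ge2$ be its
geometric genus. By Wiman's theorem $2\gamma-2\ge h/2-3$. The map
$C\to\PP^{m-1}$ factors through $C/G$, so $M\equiv aF$ with $a\ge r(m-1)$. Since
$F$ is nef, $K\cdot F\ge aF^2$. By adjunction $2\gamma-2\le K\cdot F+F^2$.
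Therefore
\begin{equation}\label{pencil}
K^2\ge aK\cdot F\ge c\,(m-1)\Big(\frac N2-3r\Big),
\end{equation}
where $c=1$ if $F^2=0$, and $c=a/(a+1)$ otherwise. If $r=1$, we are done since
$c\ge1/2$. Let $r\ge2$, so that $c\ge2/3$.

If $g(C)\ge1$, then $V\to C$ is a morphism and $F^2=0$. By proposition
\ref{nofib}, $g(C)\le1$. If $C$ is elliptic and $G$ does not act on it by
translations, then $r\le6$ and $c=1$. Here (\ref{pencil}) is enough, because
$N/2-18\ge(N-6)/4$ for $N\ge66$.

In the remaining cases $C=\PP^1$, or $C\to C/G$ is an unramified map of elliptic
curves. We claim that $r\le s$. Take independent $\omega_0,\omega_1\in W$. Their
ratio $\omega_1/\omega_0$ is a nonconstant invariant function on $C$. Let $Q$ be
its polar divisor. Then $\dv\omega_0\ge f^*Q$ on $\widetilde V$, so $u\omega_0$
is holomorphic for every $u\in H^0(C,Q)$. All $r$ characters of $G/H$ occur in
$H^0(C,Q)$. In the elliptic case this holds because all eigensheaves have
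positive degree. In the rational case $Q$ contains a fiber of $z\mapsto z^r$,
and we take $u=z^j/(z^r-\lambda)$, or $u=z^j$ for the fiber at infinity, with
$0\le j<r$. This proves the claim. Now $r\le N/66$, and (\ref{pencil}) gives
$K^2\ge\frac{10}{33}(m-1)N$.
\end{proof}

\begin{corollary}\label{bounds}
We have $m\le2$, $\varphi(N)\ge5760$ and $s\ge575$. Moreover,
$$
\begin{array}{lll}
b_2<10.03\,s, & \exp(40K^2/N)<240 & \text{if } m=1,\\[2pt]
b_2\le7.52\,s, & \exp(40K^2/N)<56000 & \text{if } m=2.
\end{array}
$$
\end{corollary}
\begin{proof}
Let $m\ge3$. By proposition \ref{mult} and (\ref{geog}),
$$N\le6+\frac{36(ms+1)}{m-1}\le54s+24.$$
With (\ref{assume}) this forces $s=2$, $N=132$ and $m=3$. Then $K^2\ge63$ and
$p_g\le6$, so $b_2\le19$ by (\ref{noether}). This contradicts (\ref{galois}),
since $\varphi(132)=40$.

If $m=1$, then $p_g=s$, and (\ref{noether}), (\ref{geog}) give $b_2\le10s+14$. If
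$m=2$, then $K^2\ge(66s-6)/4$, and (\ref{noether}) gives $b_2\le7.5s+11.5$. In
both cases $\varphi(N)\le10s+13$, so
$$\frac N{\varphi(N)}\ge\frac{66s}{10s+13}.$$
The right side is at least 4, while $N/\varphi(N)\le15/4$ if $N$ has at most
three prime factors. So $N$ has at least four, $\varphi(N)\ge48$ and $s\ge4$. Now
the right side exceeds $4.9$, while $N/\varphi(N)\le77/16$ if $N$ has at most five
prime factors. So $N$ has at least six, $\varphi(N)\ge5760$ and $s\ge575$.

The bounds for $b_2$ follow. Finally, (\ref{geog}) gives
$40K^2/N\le360(ms+1)/(66s)$. This is less than $5.47$ for $m=1$ and less than
$10.92$ for $m=2$.
\end{proof}

\begin{proposition}\label{oneforms}
$H^1(V,\CC)_k=0$ for every unit $k$.
\end{proposition}
\begin{proof}
Otherwise this space is nonzero for all units. Let $A$ be the set of units $k$
for which there is a nonzero holomorphic $1$-form $\alpha_k$ of character $k$.
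By the Hodge decomposition, $A$ contains $k$ or $-k$ for each unit $k$. So
$\#A\ge\varphi(N)/2$.

Let $a,b\in A$ be different. If $\alpha_a\wedge\alpha_b=0$, both forms come from
a fibration over a curve of genus at least 2. It is $G$-equivariant, because its
fibers are the leaves of the eigenform $\alpha_a$. This contradicts proposition
\ref{nofib}. Hence $a+b\in\Lambda$.

Thus the sums of the $\#A(\#A-1)$ ordered pairs of different elements of $A$
take at most $s$ values. The Cauchy--Schwarz inequality and lemma \ref{energy}
give
$$
s\ge\frac{\big(\#A(\#A-1)\big)^2}{3\varphi(N)^4/N}
\ge\Big(1-\frac2{\varphi(N)}\Big)^2\frac N{48}>\frac N{49}.
$$
This contradicts (\ref{assume}).
\end{proof}

\section{\bf Case $\kappa(V)=2$: fixed curves}

So far we know that $H^2(V,\CC)$ contains the $\varphi(N)$ faithful characters.
We shall see that another character can be missing only because of a fixed
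curve of positive genus. On the other hand, eigenforms must vanish along such
curves, and this restricts $\Lambda$.

Let $R\subset V$ be an irreducible curve whose pointwise stabilizer $I_R$ has
order $n(R)>1$. It is a connected component of the smooth fixed locus of $I_R$.
Let $G_R$ be the stabilizer of $R$.

\begin{definition}
The curve $R$ is {\it essential} if $g(R)\ge2$, or if $g(R)=1$ and $G_R/I_R$
does not act on $R$ by translations. Let $\mathcal P$ be the set of primes which
occur as the {\it largest} prime factor of $n(R)$ for an essential curve $R$. Put
$$d=\prod_{p\in\mathcal P}\Big(1-\frac1p\Big).$$
\end{definition}

\begin{proposition}\label{euler}
We have $b_2\ge dN$.
\end{proposition}
\begin{proof}
Put $e_k=\sum_i(-1)^i\dim H^i(V,\CC)_k$. For $n\mid N$ let $V(n)$ be the set of
points whose stabilizer has order $n$. Consider the direct image of the constant
sheaf on $V/G$. Over $V(n)/G$ its part of character $k$ is a local system of rank
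one if $n\mid k$, and is zero otherwise. Hence
$$e_k=e_1+\sum_{n\mid\gcd(k,N),\ n>1}e\big(V(n)/G\big).$$

For $n>1$ the set $V(n)$ is a disjoint union of finitely many points and of open
subsets $R^\circ$ of the curves $R$ with $n(R)=n$. The stabilizer of a point of
$R$ preserves the fixed locus of $I_R$, so it lies in $G_R$. Therefore $R^\circ$
is the locus where $G_R/I_R$ acts freely. If $R$ is not essential, then $R^\circ$
is $\PP^1$, $\CC^*$ or an elliptic curve, and $e(R^\circ)\ge0$. So
$e(V(n)/G)\ge0$ unless $n=n(R)$ for an essential curve $R$.

It follows that $e_k\ge e_1$ for each of the $dN$ residues $k$ which are divisible
by no prime from $\mathcal P$. By proposition \ref{oneforms} and Poincar\'e
duality, $e_1=\dim H^2(V,\CC)_1\ge1$. For $k\ne0$ we have
$\dim H^2(V,\CC)_k\ge e_k$, and $H^2(V,\CC)_0\ne0$. So all these $dN$ characters
occur in $H^2(V,\CC)$.
\end{proof}

\begin{lemma}\label{orbit}
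If an essential curve $R$ is a component of an effective canonical divisor, then
the sum $\overline R$ of the curves in its $G$-orbit satisfies
$K\cdot\overline R\ge N/(10\,n(R))$.
\end{lemma}
\begin{proof}
Let $g=g(R)\ge2$. If $R^2>0$, then $K\cdot R\ge R^2$, because $R$ is nef and
$K-R$ is effective. If $R^2\le0$, the same holds because $K$ is nef. By adjunction
$K\cdot R\ge g-1$, and by Wiman's theorem $\#(G_R/I_R)\le10(g-1)$. If $g=1$, then
$K\cdot R\ge1$, since $V$ is minimal of general type, and $\#(G_R/I_R)\le6$. In
both cases $K\cdot R\ge\#G_R/(10\,n(R))$. The orbit consists of $N/\#G_R$ curves.
\end{proof}

\begin{proposition}\label{sieve}
We have
$$\frac sN\le\exp\Big(\frac{40K^2}N\Big)\prod_{p\in\mathcal P}
\Big(\frac1p+\frac14\Big).$$
\end{proposition}
\begin{proof}
For every $p\in\mathcal P$ choose an essential curve $R_p$ such that $p$ is the
largest prime factor of $n_p=n(R_p)$. These curves lie in different orbits. Near a
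point of $R_p$ there are coordinates $x,y$ such that $R_p=\{y=0\}$ and $I_{R_p}$
fixes $x$ and acts on $y$ by a faithful character. If an eigenform vanishes to
order $j$ along $R_p$, then $I_{R_p}$ acts on it as on $y^jdx\wedge dy$. So there
is a unit $u_p$ modulo $n_p$ such that the order of vanishing of any form of
character $k$ satisfies
$$j\equiv u_pk-1\pmod{n_p}.$$
For arbitrary $k\in\ZZ/N$ let $j_p(k)\in\{0,\ldots,n_p-1\}$ be the residue of
$u_pk-1$, and put
$$i_p(k)=\down{p\,j_p(k)/n_p}\in\{0,\ldots,p-1\}.$$

Let $k\in\Lambda$. The divisor of a form of character $k$ is $G$-invariant, so it
contains $\sum_pj_p(k)\overline R_p$. Since $K$ is nef, lemma \ref{orbit} gives
\begin{equation}\label{vanish}
\sum_{p\in\mathcal P}\frac{i_p(k)}p\le\sum_{p\in\mathcal P}\frac{j_p(k)}{n_p}
\le\frac{10K^2}N\qquad\text{for all } k\in\Lambda.
\end{equation}

Now let $k$ be uniformly distributed in $\ZZ/N$. We claim that the $i_p(k)$ are
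independent and uniformly distributed. By the Chinese remainder theorem there is
$t_p\in\ZZ/N$ which is divisible by the prime-to-$p$ part of $N$ and has order $p$
modulo $n_p$. For $p'<p$ the number $n_{p'}$ is prime to $p$, so adding $t_p$ to
$k$ does not change $i_{p'}(k)$. But it shifts $i_p(k)$ by a fixed nonzero residue
modulo $p$. Thus $i_p$ is uniformly distributed for any given values of the
$i_{p'}$ with $p'<p$. This proves the claim.

Consequently the mean value of $\exp\big(-4\sum_pi_p(k)/p\big)$ is
$$\prod_{p\in\mathcal P}\ \frac1p\sum_{i=0}^{p-1}\exp(-4i/p)
\le\prod_{p\in\mathcal P}\frac1p\Big(1+\frac p4\Big).$$
By (\ref{vanish}) this mean value is at least $\frac sN\exp(-40K^2/N)$.
\end{proof}

\subsection{} {\it End of the proof of theorem \ref{main}.}
By proposition \ref{euler} and corollary \ref{bounds}, $dN<10.03\,s$. Hence
$d<0.152$ by (\ref{assume}). The product of $1-1/p$ over the eleven primes
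$p\le31$ is $0.1528\ldots$, so $\#\mathcal P\ge12$. If $m=2$, then
$d\le7.52/66<0.114$, while $0.152\cdot(36/37)^7>0.12$. So in this case
$\#\mathcal P\ge19$.

Divide the inequality of proposition \ref{sieve} by $d$. We get
$$
\frac1{10.03}<\frac s{dN}\le\exp\Big(\frac{40K^2}N\Big)
\prod_{p\in\mathcal P}\frac{p+4}{4(p-1)}.
$$
The factors decrease with $p$. Their product over $p=2,3,5,7$ is less than
$0.34$, and each factor with $p\ge11$ is at most $3/8$. By corollary \ref{bounds}
the right side is less than
$$
\begin{array}{ll}
240\cdot0.34\cdot(3/8)^{8}<0.04 & \text{if } m=1,\\[2pt]
56000\cdot0.34\cdot(3/8)^{15}<0.01 & \text{if } m=2.
\end{array}
$$
Both numbers are smaller than $1/10.03$. So (\ref{assume}) is impossible, and the
theorem is proved. \qed

\end{document}
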